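\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cL{\mathcal L}\def\cP{\mathcal P}
\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\vE{\mathbf E}\def\vG{\mathbf G}\def\vI{\mathbf I}\def\vJ{\mathbf J}
\def\vX{\mathbf X}\def\vY{\mathbf Y}
\def\vg{\mathbf g}\def\vu{\mathbf u}\def\vv{\mathbf v}\def\vw{\mathbf w}
\def\vx{\mathbf x}\def\vy{\mathbf y}\def\vz{\mathbf z}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
\def\sym{\mathrm{sym}}\def\sk{\mathrm{skew}}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\re}{Re}

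\begin{document}

\title[Special matrices with elements from arbitrary sets]
{On the determinants of symmetric and other special matrices with elements
from arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be any set of $X$ complex numbers. We show that the proportion of
symmetric $n\times n$ matrices over $\cX$ with a prescribed determinant is
$O(X^{-cn})$, where $c>0$ and the implied constant are absolute. The saving
has the best possible order, simultaneously in $n$ and $X$. We also obtain
savings of the best possible order for skew-symmetric, orthogonal and
symplectic matrices, and for matrices with a multiple eigenspace. This
addresses questions of Shkredov and Shparlinski. The main tools are a
dimension-free shrinking lemma for arbitrary sets and a comparison of symmetric
matrices with matrices having independent entries.
\end{abstract}

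\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}

Let $\cX\subseteq\C$ be a finite set of cardinality $X$ and let $d\in\C$. We
write
\[
D_n(\cX,d),\qquad D_n^{\sym}(\cX,d),\qquad D_n^{\sk}(\cX,d)
\]
for the number of general, symmetric and skew-symmetric $n\times n$ matrices
of determinant $d$ whose free entries lie in $\cX$. The number $N$ of free
entries is $n^2$, $n(n+1)/2$ and $n(n-1)/2$, respectively. In the
skew-symmetric case we take $n$ even. The Schwartz--Zippel lemma bounds each of
these quantities by
\begin{equation}\label{eq:triv}
nX^{N-1}.
\end{equation}
For intervals of integers one saves a multiple of $n$ in the exponent,
see~\cite{DRS,EsKa,Kat}. The question is how much of this saving is due to the
arithmetic of $\cX$.

For arbitrary $\cX\subseteq\R$ and fixed $n\ge4$, Shkredov and
Shparlinski~\cite{ShSh} prove that $D_n(\cX,d)=O(X^{n^2-2+2/n})$. Guided by the
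logarithmic exponent in Arutyunyan's bound~\cite{Arut} for the number of
distinct determinants, they conjecture a saving of $c\log n$. They also ask
about matrices of given rank, and about symmetric, orthogonal and symplectic
matrices. The symmetric case has an additional difficulty: the rows are
dependent and the determinant is quadratic in each of them.

The opposite regime, with $\cX$ fixed and $n\to\infty$, belongs to random
matrix theory. The exponential bound for the singularity probability of sign
matrices is due to Kahn, Koml\'os and Szemer\'edi~\cite{KKS}, and it is
extended to all coranks by Hunter, Kwan, Sauermann and Sawhney~\cite{HKSS}. For
intervals, Karingula and Lovett~\cite{KaLo} give the bound $X^{-cn}$, uniformly
in $n$ and $X$. For symmetric sign matrices, a line of work that starts with
Costello, Tao and Vu~\cite{CTV} has led to the exponential bound of Campos,
Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}, and recently to the exact
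exponential rate~\cite{OAI}.

The result closest to ours is that of Liang, Yu and Yu~\cite{LYY}, which
extends work of Han~\cite{Han}. For a real symmetric matrix whose entries above
the diagonal are independent and have atoms of mass at most $p$, they bound the
probability of corank at least $k$ by $2\exp(-c_pkn)$ with some $c_p>0$. For
the counting problem, where $p=1/X$, everything depends on the growth of $c_p$:
a power saving in $X$ requires $c_p$ to be of order $\log(1/p)$. We establish
this growth, and we treat all values of the determinant.

\subsection{Main results}

Throughout, the constants implied by $O$ and $\ll$ in our results and proofs
are absolute.

\begin{theorem}\label{thm:det}
There is an absolute constant $c>0$ such that for every $n$, every finite set
$\cX\subseteq\C$ of cardinality $X$ and every $d\in\C$ we have
\[
D_n^{\sym}(\cX,d)\ll X^{n(n+1)/2-cn}.
\]
Likewise, $D_n(\cX,d)\ll X^{n^2-cn}$ and, for even $n$,
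$D_n^{\sk}(\cX,d)\ll X^{n(n-1)/2-cn}$.
\end{theorem}

If $0\in\cX$, the matrices with zero first row show that only the value of $c$
can be improved. Theorem~\ref{thm:det} implies that the symmetric matrices over
$\cX$ already have $\gg X^{cn}$ distinct determinants. The bound on
$D_n(\cX,d)$, which contains the conjecture of~\cite{ShSh}, is a by-product of
an auxiliary step, Lemma~\ref{lem:indep}.

The orthogonal and symplectic groups have dimension $n^2/2+O(n)$. For them we
save a positive proportion of the dimension.

\begin{theorem}\label{thm:group}
There are absolute constants $c>0$ and $n_0$ with the following property. Let
$n\ge n_0$ and let $\vJ,\vG$ be non-singular $n\times n$ matrices, with $\vJ$
symmetric or skew-symmetric. Then for every $\cX\subseteq\C$ of cardinality
$X$,
\[
\#\{\vX\in\cX^{n\times n}:~\vX\vJ\vX^t=\vG\}\le X^{(1/2-c)n^2}.
\]
\end{theorem}

For Hadamard matrices such a bound is due to Ferber, Jain and Zhao~\cite{FJZ}.

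We derive Theorem~\ref{thm:det} from a probabilistic statement. A complex
random variable is {\it $p$-spread\/} if it takes each value with probability
at most $p$. A random square matrix $(x_{i,j})$ is {\it $p$-admissible\/} if
its off-diagonal entries are $p$-spread, and the diagonal entries and the pairs
$(x_{i,j},x_{j,i})$, $i<j$, are mutually independent. The dependence inside a
pair is arbitrary. We assume neither identical distributions nor the existence
of moments.

\begin{theorem}\label{thm:prob}
For every $p_0<1$ there are $c>0$ and $n_0$ such that the following holds
whenever $0<p\le p_0$, $n\ge n_0$ and $\vX$ is a $p$-admissible $n\times n$
matrix.
\begin{itemize}
\item[(i)] For $2\le k\le n$,
\[
\P\bigl(\dim\ker(\vX-z\vI)\ge k\text{ for some }z\in\C\bigr)\le p^{ckn}.
\]
\item[(ii)] If $\vX$ is symmetric, then $\P(\det\vX=d)\le p^{cn}$ for every
$d\in\C$.
\end{itemize}
\end{theorem}

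Zero rows again show that both bounds are optimal apart from $c$. By~(i), a
$p$-admissible Hermitian matrix has simple spectrum with probability at least
$1-p^{cn}$; for real identically distributed subgaussian entries an exponential
bound is given in~\cite{CJMS2}.

The proof has two main ingredients. Lemma~\ref{lem:shrink} replaces the
elements of $\cX$ by differences of nearby elements, and gains a power of $X$
for each linear equation. It is a relative of the cell decomposition
in~\cite{ShSh}, and of the comparison inequalities in~\cite{HKSS,KKS}, which
gain a constant factor for each equation. Our use of the Brascamp--Lieb
inequality follows Rudelson and Vershynin~\cite{RuVe}.
Proposition~\ref{prop:kernel} then compares an admissible matrix with one made
of four blocks, each with independent entries. Zeroing out most of a symmetric
matrix is an idea of~\cite{CJMS}. Since we have no control of the sizes or
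heights of the entries, we cannot count kernels by means of nets, and we
recover them from a few rows instead.

\section{Some results from additive combinatorics}

\subsection{Conventions and standard inequalities}

We fix $p_0<1$ and assume that $0<p\le p_0$. The positive constants
$a,c_1,c_2,\sigma$ depend only on $p_0$, and ``large $n$'' means large in terms
of $p_0$. A prime denotes an independent copy of a random variable.

We may assume that all entries have finite support. Indeed, in
Theorem~\ref{thm:prob} replace the law of each pair and of each diagonal entry
by the empirical law of a large sample. By the Glivenko--Cantelli theorem, the
new matrix is $\sqrt p$-admissible with probability tending to~$1$, and
averaging over the samples restores the original law.

A random vector is {\it $p$-spread\/} if its coordinates are independent and
$p$-spread. For such a vector $\vx$ and an affine subspace $H$ of codimension
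$j$ we have Odlyzko's bound
\begin{equation}\label{eq:Odl}
\P(\vx\in H)\le p^j,
\end{equation}
since on $H$ some $j$ coordinates are functions of the others. For independent
random vectors $U_1,U_2$, the inequality $2xy\le x^2+y^2$ gives
\begin{equation}\label{eq:sym}
\P(U_1+U_2=b)\le\tfrac12\P(U_1=U_1')+\tfrac12\P(U_2=U_2').
\end{equation}
We write $\vx\perp V$ if $\sum_jx_jv_j=0$ for all $\vv$ in the subspace $V$.

\begin{lemma}\label{lem:basis}
Let $\vx$ be $p$-spread in $\C^m$, let $0\le j\le m$, and suppose that
$\nu=\P(\vx\perp V)\ge2mp^j$. Then, with probability at least $\nu^{m-j}/2$,
any $m-j$ independent copies of $\vx$ are linearly independent and orthogonal
to $V$.
\end{lemma}

\begin{proof}
Expose the copies one at a time. By~\eqref{eq:Odl}, the probability is at least
$(\nu-p^j)^{m-j}\ge\nu^{m-j}/2$.
\end{proof}

We also use two classical results.
\begin{itemize}
\item {\it The Kolmogorov--Rogozin inequality\/}~\cite{Rog}. Suppose that a
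real random variable lies in each interval of length $q$ with probability at
most $7/8$. Then the sum of $m$ independent copies of it lies in each such
interval with probability $O(m^{-1/2})$.
\item {\it The geometric Brascamp--Lieb inequality\/} of Ball and Barthe,
see~\cite{Bar}. Let $\Pi_j$ be orthogonal projections in a Euclidean space,
with $\sum_jt_j\Pi_j=\vI$ and $t_j>0$. Then for a standard Gaussian vector
$\vg$ and measurable $f_j\ge0$,
\begin{equation}\label{eq:BL}
\E\prod_jf_j(\Pi_j\vg)^{t_j}\le\prod_j\bigl(\E f_j(\Pi_j\vg)\bigr)^{t_j}.
\end{equation}
\end{itemize}

\subsection{A shrinking lemma for arbitrary sets}

Let $\Gamma$ be the compact group of characters of the {\it discrete\/}
additive group $\C$, and put $\widehat\xi(\chi)=\E\chi(\xi)$ for
$\chi\in\Gamma$. For $h\in\C$ define $e_h\in\Gamma$ by
$e_h(z)=\exp(i\re(z\bar h))$. Let $g$ be a standard Gaussian vector in
$\C=\R^2$, so that $\E e_g(z)=\exp(-|z|^2/2)$.

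We first majorise $|\widehat\xi|^4$ by an average of products of two functions.
One of them varies slowly along the characters $e_h$, and the other is small on
average along them.

\begin{lemma}\label{lem:one}
There is $a\in(0,1/8]$ such that for every $p\le p_0$ there are $A,B>0$ with
$e^AB\le p^a$ and the following property. To each $p$-spread variable $\xi$ one
can attach a random label $\omega$, taking finitely many values, and to each
label a number $s_\omega>0$ and variables $\eta_\omega,\zeta_\omega$, such that:
\begin{itemize}
\item the mixture $\eta$ of the variables $\eta_\omega$ is $p^a$-spread;
\item $\psi_\omega=\widehat\eta_\omega>0$ and
$\gamma_\omega=\widehat\zeta_\omega\ge0$;
\item for all $\chi\in\Gamma$, all labels and $0<t\le1$, with
$h=\sqrt t\,g/s_\omega$,
\end{itemize}
\begin{align}
|\widehat\xi(\chi)|^4&\le\E_\omega\psi_\omega(\chi)\gamma_\omega(\chi),
\label{eq:major}\\
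\E_g\log\psi_\omega(\chi e_h)&\ge\log\psi_\omega(\chi)-At,\label{eq:slow}\\
\E_g\gamma_\omega(\chi e_h)^{1/t}&\le B.\label{eq:fast}
\end{align}
\end{lemma}

\begin{proof}
We begin with sufficient conditions for~\eqref{eq:slow} and~\eqref{eq:fast}. If
$\psi_\omega\ge\delta>0$, then the second derivative of the function
$u\mapsto\log\psi_\omega(\chi e_{uh})$, $u\in\R$, is at least
$-2\delta^{-2}|h|^2\E|\eta_\omega|^2$. Its first derivative at $0$ is linear in
$h$. Thus, by Taylor's formula, \eqref{eq:slow} holds if
\begin{equation}\label{eq:A}
A\ge2(\delta s_\omega)^{-2}\,\E|\eta_\omega|^2.
\end{equation}
Next, let $Z_m$ be the sum of $m$ independent copies of
$\zeta_\omega/s_\omega$. For $m=\lfloor1/t\rfloor$ we have
$\gamma_\omega^{1/t}\le\gamma_\omega^m$ and $t\ge1/(2m)$. Expanding
$\gamma_\omega^m$ and averaging over $g$, we see that~\eqref{eq:fast} holds if
\begin{equation}\label{eq:B}
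B\ge\sup_{m\ge1}\E\exp\bigl(-|Z_m|^2/(4m)\bigr).
\end{equation}
Let $p_1>0$ be a sufficiently small absolute constant.

\smallskip
{\it The case of $p<p_1$.} Put $q=\lfloor p^{-1/7}\rfloor$. A law whose atoms
are at most $q^{-7}$ is a convex combination of uniform laws on sets of
cardinality $q^7$, since these are the extreme points. Including the set in the
label and using convexity, we may assume that $\xi$ is uniform on such a set.

Split this set into $q^6$ {\it cells\/}, each time removing a $q$-element
subset of least diameter from the remaining points. Group consecutive cells
into $q$ {\it layers\/} $\cL_1,\ldots,\cL_q$ of $q^5$ cells each. Let $\xi_i$
be uniform on $\cL_i$ and let $\Delta_i$ be the diameter of the last cell of
$\cL_i$. Every cell of $\cL_i$ has diameter at most $\Delta_i$. For $j>i$,
every set of diameter less than $\Delta_i$ contains fewer than $q$ points of
$\cL_j$.

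The label consists of two independent uniform indices from $\{1,\ldots,q\}$,
arranged so that $i\le j$. We take $\zeta_\omega=\xi_j-\xi_j'$.
\begin{itemize}
\item If $i<j$, we put $s_\omega=q\Delta_i$. With probability $1/q$ we let
$\eta_\omega=0$. Otherwise $\eta_\omega$ is the difference of two independent
uniform points of one uniformly chosen cell of $\cL_i$.
\item If $i=j$, we put $\eta_\omega=0$ and let $s_\omega$ be the least distance
between two points of $\cL_j$.
\end{itemize}
The mixture $\eta$ is $3/q$-spread. By the Cauchy inequality,
$\psi_\omega\ge\max\{1/q,|\widehat\xi_i|^2\}$ and
$|\widehat\xi|^4\le\E_\omega|\widehat\xi_i|^2|\widehat\xi_j|^2$. This
gives~\eqref{eq:major}, and~\eqref{eq:A} holds with $A=2$.

Covering a disc by sets of small diameter, we obtain for every label
\begin{equation}\label{eq:disc}
\P(|\xi_j-b|\le Rs_\omega)\ll R^2q^{-3},\qquad b\in\C,\ R\ge1.
\end{equation}
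If $m\le q^2$, we condition on all but one of the copies of $\xi_j$ in $Z_m$.
By~\eqref{eq:disc}, the expectation in~\eqref{eq:B} is $O(mq^{-3})=O(1/q)$.

Let $m>q^2$. By~\eqref{eq:disc} with $R=q$, the real or the imaginary part of
$\zeta_\omega/s_\omega$ exceeds $q/2$ in absolute value with probability at
least $1/4$. This part is symmetric, so it lies in each interval of length $q$
with probability at most $7/8$. By the Kolmogorov--Rogozin inequality, the
expectation in~\eqref{eq:B} is $O(m^{-1/2}(1+m^{1/2}/q))=O(1/q)$. Hence we can
take $B=O(1/q)$. If $p_1$ is small enough, then
$\max\{e^AB,3/q\}\le p^{1/8}$.

\smallskip
{\it The case of $p\ge p_1$.} Put $\alpha=(1-p_0)/2$ and $\beta=\alpha/128$.
Let $\omega$ be $\xi-\xi'$ conditioned to be non-zero, and let
$s_\omega=|\omega|$. Let $\zeta_\omega$ take each of the values $\pm\omega$
with probability $\alpha/2$, and the value $0$ otherwise. Define $\eta_\omega$
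in the same way with $\beta$ in place of $\alpha$. Then
\[
0\le\gamma_\omega(\chi)=1-\alpha(1-\re\chi(\omega))\le\psi_\omega(\chi).
\]
Since $\P(\xi\ne\xi')\ge\alpha$, we have
$|\widehat\xi|^2\le\E_\omega\gamma_\omega$, and~\eqref{eq:major} follows from
the Cauchy inequality. As $\psi_\omega\ge1/2$, we can take
$A=8\beta=\alpha/16$. The variable $Y=|Z_m|^2/m$ has $\E Y=\alpha$ and
$\E Y^2\le4\alpha$, so
\[
\E e^{-Y/4}\le1-\E Y/4+\E Y^2/32\le1-\alpha/8,
\]
and we can take $B=e^{-\alpha/8}$. The mixture $\eta$ is $(1-\beta)$-spread. It
remains to choose $a\le1/8$ with $p_1^a\ge\max\{1-\beta,e^{-\alpha/16}\}$.
\end{proof}

In the next lemma it is essential that the vectors $\vy_r$ do not depend on the
map $L$, and that the bound does not depend on $n$.

\begin{lemma}\label{lem:shrink}
Let $\vx$ be $p$-spread in $\C^n$ and let $\cQ_1,\ldots,\cQ_4$ be a partition
of the coordinates. There are $p^a$-spread vectors $\vy_r$ in the coordinate
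subspaces $\C^{\cQ_r}$ such that for every linear map $L$ on $\C^n$ of rank $k$
and every $b$,
\[
\P(L\vx=b)^4\le p^{ak}\prod_{r=1}^4\P(L\vy_r=0).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:one} to each coordinate $x_j$, and let $\vy_r$ have the
resulting mixtures, for $j\in\cQ_r$, as independent coordinates. Let $\vw_j$ be
the columns of $L$. For a character $\chi$ of the discrete target space, put
$\chi_j(z)=\chi(z\vw_j)$. Fourier inversion and the H\"older inequality give
\[
\P(L\vx=b)^4\le\prod_{r=1}^4I_r,\qquad
I_r=\int\prod_{j\in\cQ_r}|\widehat x_j(\chi_j)|^4\,d\chi,
\]
where $d\chi$ is the Haar probability measure. Let $k_r$ be the dimension of
the span of $\vw_j$, $j\in\cQ_r$. As $\sum_rk_r\ge k$, it suffices to show that
\begin{equation}\label{eq:Ir}
I_r\le p^{ak_r}\P(L\vy_r=0).
\end{equation}

We discard zero columns, restrict the characters to this span, and identify it
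with $\C^{k_r}$. By~\eqref{eq:major}, $I_r$ is at most the average, over
independent labels $\omega_j$, of $\int FG$, where
\[
F(\chi)=\prod_{j}\psi_{\omega_j}(\chi_j),\qquad
G(\chi)=\prod_{j}\gamma_{\omega_j}(\chi_j).
\]
Fix the labels and write $s_j=s_{\omega_j}$. An invertible linear change of
variables preserves the Haar measure, so we may assume that
$\sum_js_j^2\vw_j\vw_j^*=\vI$. Put $t_j=s_j^2\|\vw_j\|^2$. Then $0<t_j\le1$,
$\sum_jt_j=k_r$ and $\sum_jt_j\Pi_j=\vI$, where $\Pi_j$ is the orthogonal
projection onto $\C\vw_j$.

Let $\vg$ be a standard Gaussian vector in $\C^{k_r}=\R^{2k_r}$, and let
$e_\vg(\vz)=\exp(i\re\vg^*\vz)$. Then $(e_\vg)_j=e_{h_j}$, where
$h_j=\vw_j^*\vg$ has the law of $\sqrt{t_j}\,g/s_j$. The Jensen inequality
with~\eqref{eq:slow}, and~\eqref{eq:BL} with~\eqref{eq:fast}, give
\[
\E_\vg F(\chi e_\vg)\ge e^{-Ak_r}F(\chi)\qquad\text{and}\qquad
\E_\vg G(\chi e_{-\vg})\le B^{k_r}.
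\]
By translation invariance,
\begin{align*}
\int FG&\le e^{Ak_r}\E_\vg\int F(\chi e_\vg)G(\chi)\,d\chi\\
&=e^{Ak_r}\int F(\chi)\,\E_\vg G(\chi e_{-\vg})\,d\chi\le p^{ak_r}\int F.
\end{align*}
The average of $\int F$ over the labels is $\P(L\vy_r=0)$, which
proves~\eqref{eq:Ir}.
\end{proof}

\subsection{Matrices with independent entries}

We now insert Lemma~\ref{lem:shrink} into the exchange argument
of~\cite{HKSS,KKS}.

\begin{lemma}\label{lem:indep}
There is $c_1\in(0,1)$ such that for large $n$, every $n\times n$ matrix $\vX$
with independent $p$-spread entries satisfies
\[
\P(\dim\ker\vX\ge k)\le p^{c_1kn},\qquad k\ge1.
\]
\end{lemma}

\begin{proof}
Put $m=\lfloor n/4\rfloor-\lceil\delta n\rceil$, where $\delta>0$ is so small
that, for large $n$,
\[
m\ge n/5\qquad\text{and}\qquad16n\binom n{4m}\le p_0^{-an/10}.
\]
Let $\vx_i$ be the rows of $\vX$, and put $\rho=p^{a\delta n/8}$ and
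$\mu(V)=\max_i\P(\vx_i\perp V)$. We consider kernels $V$ of dimension exactly
$k$. Such a kernel is determined by some $n-k$ rows, so the kernels with
$\mu(V)\le\rho$ have total probability at most $(n\rho)^k$.

Now let $\mu=\mu(V)>\rho$, the maximum being attained at $i$. Apply
Lemma~\ref{lem:shrink} to $\vx_i$, with a fixed partition into sets of
cardinality at least $\lfloor n/4\rfloor$. The numbers $\nu_r=\P(\vy_r\perp V)$
satisfy $\nu_1\nu_2\nu_3\nu_4\ge\mu^4p^{-ak}$. In particular,
$\nu_r\ge\rho^4\ge2np^{a\delta n}$. Take $m$ independent copies of each
$\vy_r$, independent of $\vX$. By Lemma~\ref{lem:basis} and the disjointness of
the sets $\cQ_r$, these $4m$ new rows are linearly independent and orthogonal
to $V$ with probability at least $\mu^{4m}p^{-akm}/16$.

If this happens and $\ker\vX=V$, then by the Steinitz exchange lemma the new
rows can replace some set $\cT$ of $4m$ rows of $\vX$ without changing the
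kernel. Call the resulting matrix $\vX_{i,\cT}$. The removed rows are
independent of it and are orthogonal to $V$. Hence
\[
\tfrac1{16}\mu^{4m}p^{-akm}\,\P(\ker\vX=V)
\le\mu^{4m}\sum_{\cT}\P(\ker\vX_{i,\cT}=V).
\]
The law of $\vX_{i,\cT}$ depends only on $i$ and $\cT$. So the kernels with
$\mu(V)>\rho$ have total probability at most
$16n\binom n{4m}p^{akm}\le p^{akn/10}$. Summing both bounds over the dimensions
from $k$ to $n$ finishes the proof.
\end{proof}

\section{Kernels of admissible matrices}

A pencil $\vY-t\vE$ is {\it regular\/} if its determinant is a non-zero
polynomial in $t$.

\begin{prop}\label{prop:kernel}
There are $c_2,\sigma\in(0,1/2)$ such that the following holds for large $n$.
Let $\vY$ be a $p$-admissible $n\times n$ matrix and let $\vE$ be a fixed
matrix. Let $\vu$ be $p$-spread in a coordinate subspace
$\C^{\cI}\subseteq\C^n$ with $\#\cI\ge(1-\sigma)n$. Call a subspace $V$
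\emph{structured} if $\P(\vu\perp V)\ge p^{c_2n}$. Then for $k\ge1$ the
following event has probability at most $p^{c_2kn}$: the pencil $\vY-t\vE$ is
regular, and for some $z\in\C$ the space $\ker(\vY-z\vE)$ is structured and has
dimension at least $k$.
\end{prop}

In the proof, $V$ runs over subspaces of dimension exactly $k$. We write
$\pi(V)$ for the probability that the pencil is regular and
$\ker(\vY-z\vE)=V$ for some $z$. Put
\[
\kappa=c_1/640\qquad\text{and}\qquad\lambda=p^{\kappa n}.
\]
Choose $\eps\in(0,1/4)$ so small that $\{1,\ldots,n\}$ has at most
$p_0^{-\kappa n}\le\lambda^{-1}$ subsets of cardinality at most $\eps n$.
Finally, let $\sigma=\eps/8$ and $c_2=\kappa\eps/8$.

\subsection{Comparison matrices}

We call $\cT\subseteq\{1,\ldots,n\}$ {\it suitable\/} if $4$ divides $n-\#\cT$.
For each suitable $\cT$, fix a partition of its complement into four sets
$\cP_1,\ldots,\cP_4$ of equal size. Let $\vY_1$ agree with $\vY$ on the blocks
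$\cP_1\times\cP_2$, $\cP_3\times\cP_4$ and their transposes, and be zero
elsewhere. Define $\vY_2$ in the same way from $\cP_1\times\cP_3$ and
$\cP_2\times\cP_4$. With $r$ chosen uniformly from $\{1,2\}$, put
\[
W_\cT=\ker(\vY_r-\vY_r')\qquad\text{and}\qquad Z_\cT(V)=\P(V\subseteq W_\cT).
\]

The matrices $\vY_1$, $\vY_2$ and $\vY-\vY_1-\vY_2$ are independent, and the
last one contains the rows of $\vY$ indexed by $\cT$. We condition on it and
apply~\eqref{eq:sym} to the restrictions of $\vY_1$ and $\vY_2$ to $V$. For
fixed $z$ and $V$ this gives
\begin{equation}\label{eq:compare}
\P\bigl(V\subseteq\ker(\vY-z\vE)\mid\text{the rows of $\vY$ in }\cT\bigr)
\le Z_\cT(V).
\end{equation}

The space $W_\cT$ is the direct sum of $\C^{\cT}$ and the kernels of four
square blocks, each with independent $p$-spread entries. Write
$\dim W_\cT=\#\cT+K_\cT$. If $K_\cT\ge j$, then one of the blocks has corank at
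least $j/4$. Hence, for $\#\cT\le n/2$, Lemma~\ref{lem:indep} gives
\begin{equation}\label{eq:K}
\P(K_\cT\ge j)\le4p^{c_1jn/32}=4\lambda^{20j},\qquad j\ge1.
\end{equation}

\subsection{Recovering a kernel from a few rows}

We define
\[
Z(V)=\max_{\cT\text{ suitable}}\lambda^{\#\cT}Z_\cT(V)>0.
\]

\begin{lemma}\label{lem:recover}
For every fixed subspace $W$ of dimension $w\ge k$,
\[
\sum_{V\subseteq W}\frac{\pi(V)}{Z(V)}\le n\binom n{w-k+1}\lambda^{k-w-4}.
\]
\end{lemma}

\begin{proof}
Suppose that the pencil is regular and $V=\ker(\vY-z\vE)\subseteq W$. The
restriction of $\vY-t\vE$ to $W$ has rank $w-k$ at $t=z$, and rank $w$ over
$\C(t)$. Take $w-k$ of its rows that are independent at $t=z$, and add one more
row while keeping independence over $\C(t)$. We obtain a set $\cR$ of $w-k+1$
rows whose restrictions to $W$ are independent over $\C(t)$, while at $t=z$
they are dependent and have common kernel $V$.

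Now fix $\cR$ and a suitable $\cT\supseteq\cR$ with $\#\cT\le w-k+4$, and
condition on the rows in $\cT$. The number $z$ must be a root of a known
non-zero minor of degree at most $n$, and $z$ determines $V$. So there are at
most $n$ candidates $(z,V)$. By~\eqref{eq:compare}, each of them has
conditional probability at most $Z_\cT(V)\le\lambda^{k-w-4}Z(V)$. We divide by
$Z(V)$, sum over the candidates, take the expectation and sum over $\cR$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kernel}}

For each $V$ choose a set $\cS=\cS(V)$ that attains the maximum in $Z(V)$. We
split the structured subspaces into three classes.

\smallskip
{\it Class 1: $\#\cS>\eps n$.} Here $Z(V)\le\lambda^{\eps n}$. Let $W$ be the
common kernel of $\#\cI-\lceil\sigma n\rceil$ independent copies of $\vu$.
Since $V$ is structured and $p^{c_2n}\ge2np^{\sigma n}$, Lemma~\ref{lem:basis}
gives
\[
\P(V\subseteq W,\ \dim W\le\eps n/4+1)\ge p^{c_2n^2}/2.
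\]
Averaging Lemma~\ref{lem:recover} over $W$, we see that the sum of $\pi(V)$
over this class is at most
\[
2p^{-c_2n^2}\cdot\lambda^{\eps n}\cdot n2^n\lambda^{-\eps n/4-4}
\le p^{\kappa\eps n^2/4}\le p^{2c_2kn}.
\]

\smallskip
{\it Class 2: $\#\cS\le\eps n$ and $V\not\subseteq\C^{\cS}$.} Fix $\cS$ and put
$s=\#\cS$. By the choice of $\cS$,
\[
\pi(V)=\lambda^s\,\P(V\subseteq W_\cS)\,\frac{\pi(V)}{Z(V)},
\]
and $V\subseteq W_\cS$ forces $K_\cS\ge1$. We sum over $V$ and apply
Lemma~\ref{lem:recover} to each value of $W_\cS$. If $K_\cS=j$, the binomial
coefficient counts sets of cardinality at most $s+j$, so it is at most
$\lambda^{-1}(n+1)^j\le\lambda^{-1-j}$. By~\eqref{eq:K}, the sum is at most
\[
\lambda^s\sum_{j\ge1}4\lambda^{20j}\cdot n\lambda^{-1-j}\lambda^{k-s-j-4}
\le8n\lambda^{k+13}.
\]
There are at most $\lambda^{-1}$ sets $\cS$, so this class contributes at most
$\lambda^k$.

\smallskip
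{\it Class 3: $\#\cS\le\eps n$ and $V\subseteq\C^{\cS}$.} We argue as in
Lemma~\ref{lem:recover} with $W=\C^{\cS}$. There is a set $\cR$ with
$\#\cR\le\#\cS$ such that the entries in $\cR\times\cS$ leave at most $n$
candidates $(z,V)$. The entries in the columns $\cS$ and the rows outside
$\cR\cup\cS$ are independent of these entries and of each other. There are at
least $n/2$ such rows, and each must satisfy $k$ independent linear equations.
By~\eqref{eq:Odl}, this class contributes at most
$n\lambda^{-2}p^{kn/2}\le\lambda^k$.

\smallskip
The three classes together contribute at most $3p^{2c_2kn}$. Summing over the
dimensions from $k$ to $n$, we obtain the result. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:prob}: multiple eigenspaces}

Let $\vX_m$ be the leading $m\times m$ submatrix of $\vX$, and put
$k_m(z)=\dim\ker(\vX_m-z\vI)$. We have $|k_{m+1}(z)-k_m(z)|\le1$. Consider the
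first $m$ entries of the next row and of the next column. If this row is not
orthogonal to the right kernel of $\vX_m-z\vI$, and this column is not
orthogonal to the left kernel, then the rank increases by $2$. In that case
$k_{m+1}(z)=k_m(z)-1$.

For $n/3\le m<n$, we say that $\vX_m$ is {\it good\/} if
\[
\P\bigl(k_{m+1}(z)\ge k_m(z)\mid\vX_m\bigr)\le2p^{c_2n/6}
\]
for all $z$ with $k_m(z)\ge k/2$. Apply Proposition~\ref{prop:kernel} to
$\vX_m$ and to $\vX_m^t$, with $\vE=\vI$ and $\vu=\vx-\vx'$, where $\vx$ is the
next row or column, respectively. Since $\P(\vx\perp V)^2\le\P(\vu\perp V)$,
all these matrices are good outside an event of probability at most
$2np^{c_2kn/6}$.

Suppose that $k_n(z)\ge k$. Let $\ell$ maximise $k_m(z)+m/2$ over $m\le n$.
Then $k_\ell(z)\ge k$ and $3\ell/2\ge k+n/2$. Put $j=\lfloor k/2\rfloor\ge k/3$.
For $\ell-j\le m\le\ell$ we have $m\ge n/3$ and $k_m(z)\ge k/2$. In particular,
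$z$ is an eigenvalue of $\vX_{\ell-j}$. If $k_{m+1}(z)\ge k_m(z)$ for exactly
$M$ indices $m\in[\ell-j,\ell)$, then the choice of $\ell$ gives
\[
-j/2\le k_\ell(z)-k_{\ell-j}(z)\le M-(j-M).
\]
Hence $M\ge j/4\ge k/12$.

We now fix $\ell$ and the set of these indices, expose $\vX_{\ell-j}$, choose
one of its eigenvalues, and expose the following submatrices one at a time.
This bounds the probability in~(i) by
\[
2np^{c_2kn/6}+n^22^k\bigl(2p^{c_2n/6}\bigr)^{k/12},
\]
which is at most $p^{c_2kn/100}$ for large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:prob}: symmetric determinants}

Put $m=n-1$ and write
\[
\vX=\begin{pmatrix}\vY&\vy\\ \vy^t&x\end{pmatrix},\qquad
\det\vX=x\det\vY-\vy^t\Adj(\vY)\vy.
\]
We condition on $x$. By part~(i), the event $\dim\ker\vY\ge2$ may be
disregarded.

Suppose that $\ker\vY=\C\vv$ is a line. Then $\Adj(\vY)$ is a non-zero multiple
of $\vv\vv^t$, so the equation $\det\vX=d$ leaves at most two values for
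$\vy^t\vv$. Each of them has probability at most $\P(\vu^t\vv=0)^{1/2}$, where
$\vu=\vy-\vy'$. By Proposition~\ref{prop:kernel} with $\vE=\vI$, this case
contributes at most $p^{c_2m}+2p^{c_2m/2}$.

It remains to estimate $P_*=\P(\det\vY\ne0,\ \det\vX=d)$. We use decoupling, as
in~\cite{CTV}. Split the coordinates into sets $\cI$ and $\cJ$ with
$\#\cJ=\lfloor\sigma m\rfloor$. Let $\vu$ and $\vw$ be the projections of
$\vy-\vy'$ onto $\C^{\cI}$ and $\C^{\cJ}$. By two applications of the Cauchy
inequality, with probability at least $P_*^4$ the matrix $\vY$ is non-singular
and the equation holds for all four vectors obtained by combining the
$\cI$-part of $\vy$ or $\vy'$ with the $\cJ$-part of $\vy$ or $\vy'$. Taking
the alternating sum of these four equations, we obtain
\[
P_*^4\le\P\bigl(\det\vY\ne0,\ \vu^t\vY^{-1}\vw=0\bigr).
\]

Here $\vu$, $\vw$ and $\vY$ are independent, and $\P(\vw=0)\le p^{\#\cJ}$. Fix
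$\vw\ne0$, and let $\vE_i$ have $\vw$ as its $i$th column and zeros elsewhere.
If $\vY$ is non-singular, then every pencil $\vY-t\vE_i$ is regular. Moreover,
for $\vv=\vY^{-1}\vw$ and any $i$ with $v_i\ne0$,
\[
\ker\bigl(\vY-v_i^{-1}\vE_i\bigr)=\C\vv.
\]
By Proposition~\ref{prop:kernel}, the probability that $\vY$ is non-singular
and $\C\vv$ is structured is at most $mp^{c_2m}$. Therefore
\[
P_*^4\le p^{\lfloor\sigma m\rfloor}+(m+1)p^{c_2m},
\]
and~(ii) follows. \qed

\subsection{Proof of Theorem~\ref{thm: det}}

We may assume that $X\ge2$. We take $p_0=1/2$ and $p=1/X$, and choose the free
entries independently and uniformly from $\cX$. For bounded $n$ the result
follows from~\eqref{eq:triv} if $c$ is small enough, so let $n$ be large. The
symmetric case is Theorem~\ref{thm:prob}(ii).

For general matrices, the Cauchy inequality and linearity in the last row give
$\P(\det\vX=d)^2\le\P(\det\widetilde\vX=0)$, where $\widetilde\vX$ is obtained
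by replacing the last row $\vx$ with $\vx-\vx'$. Now Lemma~\ref{lem:indep}
applies.

For skew-symmetric matrices, $\det\vX=d$ leaves at most two values for the
Pfaffian, which is linear in the last row. The same argument reduces the
problem to the singularity of a $p$-admissible skew-symmetric matrix. As $n$ is
even, such a matrix has corank at least $2$ whenever it is singular, and
Theorem~\ref{thm:prob}(i) applies. \qed

\subsection{Proof of Theorem~\ref{thm:group}}

Again let $p=1/X\le1/2$, and let the rows $\vx_1,\ldots,\vx_n$ be independent
and uniform on $\cX^n$. Put
\[
k=\lfloor an/100\rfloor,\qquad m=\lfloor ak/16\rfloor,\qquad M=k+4m\le2k.
\]
In any solution the rows are linearly independent and the products
$\vx_i\vJ\vx_j^t$, $j<i$, are prescribed. By~\eqref{eq:Odl}, each row with
$i>M$ contributes a factor $p^{i-1}$. For $k<i\le M$ we keep only the $k$
equations with $j\le k$. To these we apply Lemma~\ref{lem:shrink}, with parts
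of cardinality at least $\lfloor n/4\rfloor$. Let $\vz_1,\ldots,\vz_{4m}$
consist of $m$ independent copies of each of the four resulting vectors. We
obtain
\[
\P(\vX\vJ\vX^t=\vG)\le p^{\binom n2-\binom M2+akm}P^*,
\]
where $P^*$ is the probability that each $\vx_i$, $i\le k$, has prescribed
products with all its predecessors in the sequence
$\vz_1,\ldots,\vz_{4m},\vx_1,\ldots,\vx_k$.

Expose this sequence in order. Each term lies in the span of its predecessors
with conditional probability at most $p^{a(\lfloor n/4\rfloor-M)}\le p^{an/5}$.
Suppose that this happens for a given set of exactly $j$ terms. Then every
other $\vx_i$ satisfies a linear system of rank at least $4m+i-1-j$. The sum of
these ranks is at least $\binom M2-\binom{4m}2-2jM$. Since $2M\le an/25$, we get
\[
P^*\le p^{\binom M2-\binom{4m}2}\sum_{j\ge0}\binom Mjp^{j(an/5-2M)}
\le2p^{\binom M2-8m^2}.
\]
As $8m\le ak/2$, the probability of a solution is at most
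$2p^{\binom n2+akm/2}$. Since $akm\gg n^2$, the result follows. \qed

\section{Comments}

\subsection{Conjectured estimate}

Our constants $c$ are small, and the argument does not give the exact
exponents. Let $\cX=\{2,4,\ldots,2^X\}$ and fix $n\ge2$. The number of
symmetric matrices over $\cX$ whose first two rows are proportional has order
$X^{n(n-1)/2+1}$. We expect this example to be essentially extremal.

\begin{conj}
For fixed $n\ge2$, uniformly in $\cX\subseteq\C$ and $d\in\C$,
\[
D_n^{\sym}(\cX,d)\le X^{n(n-1)/2+1+o(1)},\qquad X\to\infty.
\]
\end{conj}

\subsection{Further questions}

A finitely generated field of characteristic zero embeds in $\C$, so
Theorems~\ref{thm:det} and~\ref{thm:group} hold in every field of
characteristic zero. The metric of $\C$ enters only through
Lemmas~\ref{lem:one} and~\ref{lem:shrink}. It would be interesting to find a
substitute for them in a prime field $\mathbb F_\ell$. There one expects the
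proportion of symmetric matrices with a given determinant to be
$O(\ell^{-1}+X^{-cn})$.

We also ask whether the exponent in Theorem~\ref{thm:group} can be lowered to
$n^2/4+O(n)$, the value suggested by integer symplectic matrices.

\begin{thebibliography}{99}

\bibitem{Arut} L. M. Arutyunyan, `On the growth of the number of determinants
with restricted entries', \textit{Math. Notes}, \textbf{109} (2021), 843--848.

\bibitem{Bar} F. Barthe, `On a reverse form of the Brascamp--Lieb inequality',
\textit{Invent. Math.}, \textbf{134} (1998), 335--361.

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, `The
singularity probability of a random symmetric matrix is exponentially small',
\textit{J. Amer. Math. Soc.}, \textbf{38} (2025), 179--224.

\bibitem{CJMS2} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, `The
least singular value of a random symmetric matrix', \textit{Forum Math. Pi},
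\textbf{12} (2024), e3.

\bibitem{CTV} K. P. Costello, T. Tao and V. Vu, `Random symmetric matrices are
almost surely nonsingular', \textit{Duke Math. J.}, \textbf{135} (2006),
395--413.

\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, `Density of integer points on
affine homogeneous varieties', \textit{Duke Math. J.}, \textbf{71} (1993),
143--179.

\bibitem{EsKa} A. Eskin and Y. R. Katznelson, `Singular symmetric matrices',
\textit{Duke Math. J.}, \textbf{79} (1995), 515--547.

\bibitem{FJZ} A. Ferber, V. Jain and Y. Zhao, `On the number of Hadamard
matrices via anti-concentration', \textit{Combin. Probab. Comput.},
\textbf{31} (2022), 455--477.

\bibitem{Han} Y. Han, `On the rank of a random symmetric matrix in the large
deviation regime', \textit{Preprint}, 2025, arXiv:2506.01155.

\bibitem{HKSS} Z. Hunter, M. Kwan, L. Sauermann and M. Sawhney, `On random
matrices with large corank', \textit{Preprint}, 2025, arXiv:2510.12933.

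\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, `On the probability that
a random $\pm1$-matrix is singular', \textit{J. Amer. Math. Soc.}, \textbf{8}
(1995), 223--240.

\bibitem{KaLo} S. R. Karingula and S. Lovett, `Singularity of random integer
matrices with large entries', \textit{Preprint}, 2020, arXiv:2010.12081.

\bibitem{Kat} Y. R. Katznelson, `Singular matrices and a uniform bound for
congruence groups of $\mathrm{SL}_n(\mathbb Z)$', \textit{Duke Math. J.},
\textbf{69} (1993), 121--136.

\bibitem{LYY} H. Liang, K. Yu and T. Yu, `Exponential singularity and rank
bounds for random symmetric matrices', \textit{Preprint}, 2026,
arXiv:2610.39424.

\bibitem{OAI} OpenAI, `The sharp exponential rate of singularity for symmetric
Bernoulli matrices', \textit{Preprint}, 2026, github.com/openai/math.

\bibitem{Rog} B. A. Rogozin, `An estimate for concentration functions',
\textit{Theory Probab. Appl.}, \textbf{6} (1961), 94--97.

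\bibitem{RuVe} M. Rudelson and R. Vershynin, `Small ball probabilities for
linear images of high-dimensional distributions', \textit{Int. Math. Res.
Notices}, \textbf{2015} (2015), 9594--9617.

\bibitem{ShSh} I. D. Shkredov and I. E. Shparlinski, `On the determinants of
matrices with elements from arbitrary sets', \textit{arXiv preprint}, 2024.

\end{thebibliography}
\end{document}
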